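# Constraining Palatini cosmological models using the sound speed of matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Palatini models with a curvature-coupled dilaton [1] were fitted to supernova, BAO, CMB and GRB data in [2], where both were found to mimic ΛCDM and to end in a singularity. We derive the sound speeds of the underlying theory and prove a constraint valid for all parameter values: if matter is cold and there are no ghosts, neither model can differ appreciably from the Einstein–de Sitter universe. Both then miss the DESI expansion rates by more than 8σ. We also find every solution of the full Lagrangian family with exactly cold matter. Only one one-parameter extension of ΛCDM lies outside Einstein gravity. We solve it in closed form, determine its fate and bound its parameter.

**Keywords:** modified gravity, Palatini formalism, dark energy theory, cosmic singularity

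## 1. Cosmology and sound speeds from the Palatini field equations

Borowiec, Kamionka, Kurek and Szydłowski [1] studied the Palatini action

$$
S=\tfrac12\int d^4x\sqrt{-g}\,[f(R)+F(R)X]+S_{\rm dust},\qquad X=-\tfrac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi ,\tag{1}
$$

in units $8\pi G=c=1$, with

$$
f=R+\alpha R^2+\beta R^{1+\delta},\qquad F=\gamma R^{1+\sigma},\qquad \gamma=\pm1 .\tag{2}
$$

We take $R>0$ and $\delta\neq0,1$, since these two values only rescale the first two terms of $f$. Two special solutions, models I and II, were fitted to distance data in [1]. Kamionka [2] added GRB data and found final singularities at $a=1.673$ and $a=1.559$. Perturbations were left open.

Later fits, such as [3, 4], concern Palatini gravity without the dilaton. In that case Koivisto and Kurki-Suonio [5] showed that dust acquires a sound speed unless $f$ is affine, and this effect strongly constrains power-law models [6]. We use their idea, but their result does not cover (1). The dilaton brings a second sound mode, and it can cancel the contribution of $f''$.

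Put $b=f'+F'X$ and $h_{\mu\nu}=bg_{\mu\nu}$. The field equations [7, 1] are

$$
G_{\mu\nu}(h)=\frac1b\Big[\rho u_\mu u_\nu+\tfrac12F\partial_\mu\phi\,\partial_\nu\phi-\tfrac12(bR-f-FX)g_{\mu\nu}\Big],\tag{3}
$$

$$
\rho=2f+FX-bR,\qquad \partial_\mu(\sqrt{-g}\,Fg^{\mu\nu}\partial_\nu\phi)=0 .\tag{4}
$$

For the flat FLRW metric, $\rho=\eta a^{-3}$ and $F^2X=A^2a^{-6}$, with constants $\eta>0$ and $A$.

We call a solution *admissible* if $b>0$ and $FX\ge0$. If $b<0$, the graviton is a ghost relative to matter. If $b>0$ and $FX<0$, the dilaton has negative gradient energy, which means a ghost or a gradient instability.

We use the dimensionless variables

$$
p=\frac{Rf'}{\rho},\quad w=\frac{FX}{\rho},\quad m=\frac{RF'}{F},\quad n=\frac{R^2(f''+F''X)}{\rho},\quad B=\frac{Rb}{\rho}=p+mw .\tag{5}
$$

The time-time component of (3) reads

$$
3b\Big(H+\frac{\dot b}{2b}\Big)^2=\frac{\rho}{\tilde\Omega},\qquad \tilde\Omega=\frac{4}{3+3w+B}.\tag{6}
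$$

Thus $\tilde\Omega$ is the share of dust in the gravitational source. In ΛCDM it equals $\Omega_m(z)$. Let $y=3\ln(1+z)$ and define $P,Q$ by

$$
B=(1+w)(1+P),\qquad B\Big(1-\frac32\frac{d\ln b}{dy}\Big)=(1+w)(1+Q).
$$

Then (6) becomes

$$
3H^2=R\,\frac{(1+P)(1+P/4)}{(1+Q)^2}.\tag{7}
$$

### Sound speeds

For scalar perturbations we may write $u_\mu=-\partial_\mu\tau$. In terms of $h$ and its covariant derivative, the matter equations are

$$
h^{\mu\nu}\partial_\mu\tau\,\partial_\nu\tau=-\frac1b,\qquad \nabla_\mu\Big(\frac\rho b\nabla^\mu\tau\Big)=0,\qquad \nabla_\mu\Big(\frac Fb\nabla^\mu\phi\Big)=0 .
$$

They contain at most first derivatives of $h$, and the source in (3) contains none. The principal symbol is therefore block triangular. The sound speeds follow from the matter equations in a local inertial frame of $h$, with background coefficients frozen. They are the same for $g$, which is conformal to $h$.

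In this frame $\dot\tau=b^{-1/2}$ and $|\dot\phi|=(2X/b)^{1/2}$ up to first order. For a plane wave with squared speed $s$, an equation $\nabla_\mu(C\nabla^\mu\psi)=0$ says that the perturbation of $\ln|\dot\psi|$ is $s$ times that of $\ln|C\dot\psi|$. Denote the perturbations of $\ln\rho,\ln R,\ln X,\ln b$ by $d,r,x,\ell$. Then

$$
s(2d-3\ell)=-\ell,\qquad s(2mr+x-3\ell)=x-\ell .
$$

Linearizing the definition of $b$ and the first equation in (4) gives

$$
B\ell=nr+mwx,\qquad d=pr+wx-B\ell .
$$

A nonzero solution exists when

$$
\det\begin{pmatrix}B&-n&-mw\\ 1-3s-2sB&2sp&2sw\\ 1-3s&2sm&s-1\end{pmatrix}=0 .
$$

Expanding, we find that for arbitrary $f$ and $F$ the two squared sound speeds solve

$$
n\big[1-(4+2B-2w)s+(3+2B-6w)s^2\big]+2s(V-sY)=0,\tag{8}
$$

where

$$
V=p^2+m^2w,\qquad Y=p^2-4pmw+m^2w(3+2B-2w).
$$

In particular, **one sound speed vanishes exactly when $f''+F''X=0$**.

If $A=0$, the dilaton decouples and propagates at the speed of light. Equation (8) still holds, with $w=0$. Its roots are then $1$ and $\dot b/[3(2Hb+\dot b)]$, and the latter is the sound speed of [5].

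### Model I

This solution [1] has $R=\rho$ and $\sigma=-\delta$. Put $c_\delta=1-\delta+2\delta^2$. Equations (4) and (5) give

$$
w=\frac{\delta-1}{\delta}\beta R^\delta,\quad n=2\alpha R+c_\delta\beta R^\delta,\quad m=1-\delta,\quad p=1+n-2\delta^2w .\tag{9}
$$

It follows that

$$
\frac{dw}{dy}=\delta w,\qquad \frac{dn}{dy}=n+\delta c_\delta w,\tag{10}
$$

$$
(1+w)P=n-(\delta+2\delta^2)w,\qquad (1+w)Q=-\tfrac12n+(\delta^2-4\delta)w .\tag{11}
$$

### Model II

Here $\rho=(1-\delta)\beta R^{1+\delta}$ and $\sigma=2\delta$ [1]. Equation (4) gives $w=R/(2\delta\rho)$, so admissibility requires $\delta>0$. We find

$$
n=\frac{2\alpha R^2}{\rho}+\frac{\delta(1+\delta)}{1-\delta}+2\delta mw,\quad m=1+2\delta,\quad p=1+n+\delta-4\delta^2w .\tag{12}
$$

With $\theta=\delta/(1+\delta)$ one has $R/\rho\propto e^{-\theta y}$, and

$$
\frac{dw}{dy}=-\theta w,\qquad \frac{dn}{dy}=(1-2\theta)n-\delta-2\theta mw,\tag{13}
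$$

$$
(1+w)P=n+\delta+2\delta(1-2\delta)w,\qquad (1+w)(Q-P)=-\tfrac32(1-\theta)n+3\theta mw .\tag{14}
$$

### Model III

Models I and II tie $\sigma$ and $A$ to the other constants. We now drop these restrictions and require cold matter instead.

**Theorem 1.** *A flat FLRW solution of (1)–(2) has a vanishing sound speed throughout an interval of time if and only if $f=R-2\Lambda$ for a constant $\Lambda$ and either $A=0$ or $\sigma\in\{-1,0\}$.*

*Proof.* Sufficiency follows from (8). Conversely, suppose $f''+F''X=0$ while $a$ runs over an interval. If $R$ were constant, (4) would make $\eta a^{-3}$ a combination of $1$ and $a^{-6}$, which is impossible. So $R$ also runs over an interval.

If $A=0$ or $\sigma(1+\sigma)=0$, then $f''$ vanishes on that interval, and $f=R-2\Lambda$.

Otherwise we have

$$
\sigma(1+\sigma)FX=-2\alpha R^2-\delta(1+\delta)\beta R^{1+\delta},
$$

and (4) becomes

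$$
\rho=R+\frac{2\alpha}{1+\sigma}R^2+\Big[1-\delta+\frac{\delta(1+\delta)}{1+\sigma}\Big]\beta R^{1+\delta}.\tag{15}
$$

Charge conservation reads $\gamma R^{1+\sigma}FX=(A/\eta)^2\rho^2$. Its left side contains at most two powers of $R$.

If $\rho$ contained two or more powers, its square would contain at least three. Indeed, the square of the lowest power, the product of the two lowest and the square of the highest are distinct and cannot cancel. Hence $\rho=R$ and $\alpha=0$.

Since $A\neq0$, we must have $\beta\ne0$, and comparing exponents gives $\sigma=-\delta$. The bracket in (15) must vanish, but it now equals $c_\delta/(1-\delta)$, and $c_\delta\ge7/8$. This is a contradiction. ∎

The case $A=0$ is ΛCDM, and $\sigma=-1$ is Einstein gravity with a free scalar. The remaining case is

$$
f+FX=(1+X)R-2\Lambda,
$$

where admissibility has fixed $\gamma=1$. Taking $\Lambda>0$, we call it model III. Its Lagrangian belongs to the class whose perturbations without matter were studied by Kubota et al. [8].

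With dust, (4) gives

$$
R=\rho+4\Lambda,\qquad X=\zeta\xi^2,\qquad \xi=\frac{\rho}{\rho+4\Lambda},\qquad \zeta=\frac{A^2}{\eta^2}.
$$

Here $p=1/\xi$, $w=X/\xi$, $m=1$, $n=0$ and $d\xi/dy=\xi(1-\xi)$. Equations (6) and (8) yield

$$
3H^2=(\rho+\Lambda)\Phi,\qquad \Phi=\frac{1+X}{D^2}\Big(1+\frac{4X}{1+3\xi}\Big),\qquad D=1+(3\xi-2)X,\tag{16}
$$

$$
s_-=0,\qquad s_+=\frac{1+\xi X}{D}.
$$

As the universe expands, $\xi$ decreases from 1 towards 0. The minimum of $\xi^2(3\xi-2)$ is $-32/243$, attained at $\xi=4/9$. This determines the fate of the solution that starts from the Big Bang.

- For $0\le\zeta<243/32$, $D$ is bounded away from zero. The solution runs from $3H^2\simeq\rho$ to de Sitter space, with no future singularity and no gradient instability.
- For $\zeta\ge243/32$, $D$ vanishes at a finite scale factor, and $H$ diverges in finite time.

In the regular range with $\zeta>0$, the speed $s_+$ exceeds one by $2(1-\xi)X/D$. If superluminal sound is rejected on principle, only the Einstein cases remain.

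## 2. Constraining parameters of the models

### Models I and II

Theorem 1 rules out exactly cold matter in these models, apart from the Einstein–de Sitter case. Observations only require a small sound speed, so we need a quantitative statement.

**Theorem 2.** *Let model I or II, with any parameter values, be admissible for $0\le z\le2.33$. Let $\tilde\Omega_{\min}$ be the minimum of $\tilde\Omega$ on this interval. Suppose that at each such $z$ at least one root of (8) satisfies $|s|\le\epsilon$, where*

$$
\epsilon\le\min\big(10^{-3},\ \tilde\Omega_{\min}/100\big).\tag{17}
$$

*Then, for any $z_1,z_2$ in the interval,*

$$
\left|\ln\frac{H(z_1)(1+z_1)^{-3/2}}{H(z_2)(1+z_2)^{-3/2}}\right|\le60\,\epsilon .\tag{18}
$$

*Proof.* The interval is $0\le y\le T$, with $3.6<T<3.61$. We must show that the range of $\ln(H^2/\rho)$ has length at most $120\epsilon$. A slow mode forces $n$ to be small, and (10) or (13) then forces the other deviations to be small.

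*Step 1: common estimates.* Put $k=\max(10,1/\tilde\Omega_{\min})$. Then

$$
\epsilon k\le0.01,\qquad B>0,\qquad w\ge0,\qquad B+3w\le4k-3 .
$$

The coefficients of $s$ and $s^2$ inside the square bracket of (8) are at most $8k$ in modulus. Also $4|pm|w\le2\sqrt w\,V\le(1+w)V$, so $|Y|\le(4+2B+3w)V\le8kV$. Hence (8) gives

$$
|n|\le\frac{2(1+0.08)}{1-0.08-0.00008}\,\epsilon V\le2.4\,\epsilon V .\tag{19}
$$

Let $U=B+m^2w/2$. The Cauchy–Schwarz inequality gives $p^2=(B-mw)^2\le(B+2w)U$. Therefore $V\le(B+2w+2)U\le4kU$ and $|n|\le0.096\,U$, which implies

$$
|n|\le0.107\,(U-n).\tag{20}
$$

Finally, $|\ln(1+v)-v|\le v^2/1.9$ for $|v|\le0.05$. By (7), whenever $|P|\le26\epsilon$ and $|Q|\le47\epsilon$,

$$
\Big|\ln\frac{3H^2}{R}-\Big(\frac54P-2Q\Big)\Big|\le3\epsilon .\tag{21}
$$

*Step 2: model I.* Let $N=\max|n|$ and $w_*=\max w$, so that $1+w_*\le4k/3$. From (9),

$$
U-n=1+\big(\tfrac32-2\delta-\tfrac32\delta^2\big)w\le1+\tfrac{13}6w .
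$$

Thus (20) gives $N\le0.31k$.

If $\delta>0$, then $w_*=w(T)$, and integrating (10) gives

$$
n(T)-e\,n(T-1)=\delta c_\delta Iw_*,\qquad I=\int_0^1e^{(1-\delta)v}dv .
$$

We claim that $c_\delta I\ge\max(1,7\delta/4)$. Completing squares shows that $c_\delta\ge\max(7/8,\,7\delta/4,\,7\delta^2/4)$. The claim then follows from three cases:

- for $\delta\le1/2$, $I\ge5/4$;
- for $1/2\le\delta\le1$, $I\ge1$ and $c_\delta\ge1$;
- for $\delta>1$, $I\ge1/\delta$.

If $\delta<0$, then $w_*=w(0)$, and integrating (10) over $[0,1]$ gives

$$
|n(1)-e\,n(0)|\ge|\delta|c_\delta w_*\frac{e-1}{1+|\delta|}\ge(e-1)\max(|\delta|,\delta^2)\,w_* .
$$

In both cases the left side is at most $(1+e)N$. Consequently

$$
|\delta|w_*\le3.8N,\qquad \delta^2w_*\le2.2N .\tag{22}
$$

Now $|p|\le1+5.4N$ and $m^2w\le w+9.8N$, so (19) becomes

$$
|n|\le2.4\epsilon\,(1+w+21N+30N^2).\tag{23}
$$

With $N\le0.31k$ we have $2.4\epsilon(21+30N)\le0.274$. Taking the maximum in (23) gives $N\le3.31\epsilon(1+w_*)\le0.045$. Using this value in the same way gives

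$$
N\le2.54\,\epsilon(1+w_*)\le0.034 .
$$

Put $\omega=w/(1+w)$, which increases with $w$. Equations (22) and (23) imply, at every point,

$$
\frac{|n|}{1+w}\le4.2\epsilon,\qquad |\delta|\omega\le9.7\epsilon,\qquad \delta^2\omega\le5.6\epsilon .
$$

By (11), $|P|\le26\epsilon$ and $|Q|\le47\epsilon$, and

$$
\frac54P-2Q=\frac94\,\frac{n}{1+w}+\Big(\frac{27}4\delta-\frac92\delta^2\Big)\omega .
$$

The first term has modulus at most $9.5\epsilon$. The second has constant sign and modulus at most $91\epsilon$. Since $R=\rho$, (21) bounds the range of $\ln(H^2/\rho)$ by $91\epsilon+2(9.5+3)\epsilon=116\epsilon$.

*Step 3: model II.* Let $\nu=n/(1+2w)$ and $\nu_*=\max|\nu|$. From (12),

$$
U-n=1+\delta+\big(\tfrac32+4\delta-2\delta^2\big)w\le(1+2\delta)(1+2w).
$$

Thus (20) gives $\nu_*\le0.107(1+2\delta)$. Since $0<\theta<1$ and $\theta m\ge\delta$, (13) gives

$$
\frac{d\nu}{dy}=\Big(1-2\theta+\frac{2\theta w}{1+2w}\Big)\nu-\frac{\delta+2\theta mw}{1+2w}\le\nu_*-\delta .
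$$

Integrating over $[0,T]$ yields $\delta\le(1+2/T)\nu_*\le1.56\nu_*$. The two bounds together give $\nu_*\le0.161$ and $\delta\le0.26$.

Put $Z=\nu_*(1+2w)$, so that $Z\le0.43k$. Then $|p-1|\le2.56Z$ and $m^2w\le w+3.94Z$. By (19),

$$
|n|\le2.4\epsilon\,(1+w+9.1Z+6.6Z^2)\le2.4\epsilon(1+w)+0.091Z .
$$

Dividing by $1+2w$ and taking the maximum gives $\nu_*\le2.7\epsilon$. Hence $\delta\le4.3\epsilon$ and $|n|/(1+w)\le5.4\epsilon$.

By (14), $|P|\le14\epsilon$ and $|Q|\le25\epsilon$, and

$$
\frac54P-2Q=\Big(\frac94-3\theta\Big)\frac n{1+w}-\frac{\frac34\delta+\big[\frac32\delta(1-2\delta)+6\theta m\big]w}{1+w}.
$$

The first term has modulus at most $12.2\epsilon$. The second has constant sign and modulus at most $7.6\delta\le33\epsilon$. In addition, $\ln(R/\rho)$ changes by $\theta T\le16\epsilon$. By (21), the range of $\ln(H^2/\rho)$ is at most $33\epsilon+2(12.2+3)\epsilon+16\epsilon\le80\epsilon$. ∎

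We now compare (18) with observations. The radial BAO measurements of DESI DR2 [9] give

$$
\frac{1}{H(0.51)\,r_d}=21.86\pm0.43,\qquad \frac1{H(2.33)\,r_d}=8.63\pm0.10,
$$

where $r_d$ is the sound horizon. The two samples are independent, and $r_d$ cancels in the ratio:

$$
\ln\frac{H(0.51)\,1.51^{-3/2}}{H(2.33)\,3.33^{-3/2}}=0.257\pm0.023 .\tag{24}
$$

Theorem 2 allows at most $0.06$. **Every admissible version of model I or II that satisfies the coldness condition (17) misses (24) by more than 8σ.** This uses no parameter priors, no value of $H_0$ and no calibration of $r_d$. Further distance data, including GRBs, cannot remove the conflict.

Condition (17) is weak. For a constant dark-matter sound speed in Einstein gravity, Kunz, Nesseris and Sawicki [10] found $s<10^{-5.9}$ at 99% confidence, a limit set by low-redshift CMB lensing. Our threshold is about 800 times larger if dust supplies at least a tenth of the source in (6). It is still about 80 times larger if dust supplies one per cent. We use [10] to motivate (17), not as a likelihood for the theory (1). The quoted significance refers to (24), given (17).

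The published fits can also be checked directly. The fits without GRB data listed in [2] have $b<0$ today and are not admissible. For the posterior modes with GRB data we evaluate (8) at $z=0$.

- Model I has $\alpha R=3.776$, $\beta R^\delta=0.011$ and $\delta=1.413$. Equation (8) becomes $2.78s^2-6.68s+3.80=0$, so $s\simeq0.92$ and $1.48$.
- Model II has $\alpha R=3\times17.829$, $\rho/R=1.163$ and $\delta=0.071$. Equation (8) becomes $81.6s^2-169s+46.5=0$, so $s\simeq0.33$ and $1.74$.

In both fits even the slower mode travels at more than half the speed of light.

### Model III

We bound $\zeta$ with the Cassini measurement. Crisostomi, Lewandowski and Vernizzi [11] applied this test to theories with an $X$-dependent conformal coupling. We give the short derivation for model III.

Around a static nonrelativistic body, $\phi\propto t$ solves the dilaton equation. Neglecting $\Lambda$, we have $F=R=\rho$ and $b=1+X$. The source in (3) then reduces to $\rho u_\mu u_\nu$. So $h$ is a constant multiple of the usual weak-field metric,

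$$
h=(1+X_\infty)\big[-(1-2\Psi)dt^2+(1+2\Psi)d\mathbf x^2\big],\qquad \nabla^2\Psi=-\rho/2,
$$

where $X_\infty$ is the value of $X$ far from the body. The identity $1/b=1+\frac12h^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$ gives $1/b=(1-2X_\infty\Psi)/(1+X_\infty)$. The physical metric $g=h/b$ therefore has the post-Newtonian parameter

$$
\gamma_{\rm PPN}=\frac{1-X_\infty}{1+X_\infty}.
$$

We assume that the solar field is this static solution and that $X_\infty$ equals the present cosmological value $X_0$. The measurement $\gamma_{\rm PPN}-1=(2.1\pm2.3)\times10^{-5}$ [12] then gives $X_0<1.3\times10^{-5}$ at 2σ.

To convert this into a bound on $\zeta$, note that $X(z)\le X_0(1+z)^6<0.018$ for $z\le2.33$. By (16), $1\le\Phi\le1.18$ on this interval. At 2σ, (24) gives $H^2(2.33)/H^2(0.51)\ge5.85$. With $\lambda=\Lambda/\eta$ we obtain

$$
\frac{36.93+\lambda}{3.44+\lambda}\ge\frac{5.85}{1.18},\qquad\text{so}\qquad \lambda\le5.04 .
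$$

Taking both measurements at their 2σ limits,

$$
\zeta=X_0(1+4\lambda)^2<6\times10^{-3}.\tag{25}
$$

This is more than a thousand times below the singularity threshold $243/32$.

Finally, apply $\ln(1+v)\le v$ and $-\ln(1+v)\le-v+v^2$ (valid for $v\ge-1/2$) to (16). At every epoch,

$$
0\le\ln\Phi\le9\zeta\xi^2(1-\xi)\frac{1+2\xi}{1+3\xi}+2\zeta^2\le\frac43\zeta+2\zeta^2 .
$$

So $H(a)$ stays within 0.5% of the ΛCDM function with the same $\eta$ and $\Lambda$.

## 3. Conclusions

The analysis in [2] selected parameter values for which models I and II reproduce the observed distances. Theorem 2 shows that no admissible values reproduce the expansion history while keeping matter cold in the sense of (17). The singularities predicted in [2] belong to solutions with relativistic sound speeds.

Theorem 1 covers the whole family (2), with arbitrary dilaton charge. Outside Einstein gravity, exactly cold matter selects the Lagrangian of model III. Under the stated assumption on the local dilaton field, this model obeys (25) and ends in de Sitter expansion. We have not classified the nearly cold solutions of (2) outside models I and II. Table 1 collects the results.

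| Model | Result of [2] | Squared sound speeds | Present result |
|---|---|---|---|
| I | fits distances, singular at $a=1.673$ | 0.92 and 1.48 (GRB fit, $z=0$) | excluded for all parameters, given (17) |
| II | fits distances, singular at $a=1.559$ | 0.33 and 1.74 (GRB fit, $z=0$) | excluded for all parameters, given (17) |
| III | not considered | $0$ and $(1+\xi X)/D$ | no future singularity iff $\zeta<243/32$; bound (25) |

**Table 1.** Earlier and present constraints on the models.
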